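\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{Examples for the standard conjecture of Hodge type\\ exponentially far from characteristic zero}
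\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p$ and every $g\geqslant5$, we construct abelian varieties of dimension $g$ over $\Fpbar$ whose Tate classes are not generated by divisors and pull-backs of specialized Hodge classes from abelian varieties of dimension at most $\max(g,c^g)$. Here $c>1$ is an absolute constant, and no complex multiplication is assumed in characteristic zero. The range of $g$ and the exponential order are both optimal: dimension $g$ suffices when $g\leqslant4$, and dimension $3^{g+o(g)}$ always suffices. We also show that simple abelian varieties for which dimension $g$ does not suffice exist exactly when $g$ is composite and different from $4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Our main purpose is to establish the following theorem.

\begin{theorem}\label{thm_intro}
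There is an absolute constant $c>1$ with the following property. For every prime $p$ and every $g\geqslant5$, there are infinitely many isogeny classes of abelian varieties $A$ of dimension $g$ over $\Fpbar$ with a Tate class outside the algebra generated by
\begin{itemize}
\item the divisor classes of $A$, and
\item the classes $f^*\gamma_0$, where $B$ is any abelian variety over $\Qbar_p$ of dimension at most $\max(g,c^g)$ with good reduction $B_0$, $\gamma_0$ is the specialization of a Hodge class of $B$, and $f:A\to B_0$ is any homomorphism.
\end{itemize}
\end{theorem}

The Hodge conjecture for CM abelian varieties is proved in the recent preprint \cite{OAI}. By theorems of Milne \cite{Mil99,Mil02}, it implies the Tate conjecture and the standard conjecture of Hodge type for all abelian varieties over $\Fpbar$; see \cite[Theorems 2.1, 3.1 and 3.6]{Mil26}. This gives the next corollary, which is the only statement of the paper that depends on \cite{OAI}.

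\begin{corollary}\label{cor_intro}
For every prime $p$ and every $g\geqslant5$, infinitely many isogeny classes of abelian varieties of dimension $g$ over $\Fpbar$ satisfy the standard conjecture of Hodge type and carry an algebraic cycle whose class is outside the algebra of Theorem~\ref{thm_intro}.
\end{corollary}

The standard conjecture of Hodge type is classical in characteristic zero, and Milne proved it for products of divisors on abelian varieties \cite{Mil02}. One therefore looks for classes of neither origin. Ancona proved the numerical form of the conjecture for abelian fourfolds, and found fourfolds with Tate classes that are Hodge on no CM-lifting \cite[Appendix A]{Anc}. Agugliaro \cite[Theorem 1.1]{Ag24} constructed, for all $p$ and $g\geqslant4$, infinitely many abelian varieties that satisfy the conjecture and have Tate classes coming neither from divisors nor from a CM-lifting. They are simple when $g$ is even. Further cases of the standard and Tate conjectures were obtained in \cite{Ag25,APFV,Bro,Li} before the general result above. That result settles the positivity in Agugliaro's theorem. What we strengthen is the non-liftability: the CM-liftings of $A$ are replaced by all abelian varieties up to an exponential dimension.

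Let $\cH_N(A)$ be the algebra of Theorem~\ref{thm_intro}, with the bound $\dim B\leqslant N$. We call \emph{lifting dimension} of $A$ the least integer $\lambda(A)=N\geqslant0$ such that $\cH_N(A)$ contains all Tate classes. Theorem~\ref{thm_intro} reads $\lambda(A)>\max(g,c^g)$. One might hope for examples with $g=4$, or for classes that come from no $B$ at all. Neither exists.

\begin{theorem}\label{thm_upper}
Let $A$ be an abelian variety of dimension $g\geqslant1$ over $\Fpbar$.
\begin{enumerate}
\item We have $\lambda(A)\leqslant g\,(2g)^{2\sqrt g}\,3^g$.
\item If $g\leqslant4$, then $\lambda(A)\leqslant g$.
\end{enumerate}
\end{theorem}

Thus the largest lifting dimension in dimension $g$ is $\exp(\Theta(g))$, uniformly in $p$. For simple varieties we also obtain the exact range of dimensions.

\begin{theorem}\label{thm_simple}
Let $p$ be a prime.
\begin{enumerate}
\item There is a simple $A/\Fpbar$ of dimension $g$ with $\lambda(A)>g$ if and only if $g$ is composite and $g\neq4$. For such $g$, there are infinitely many isogeny classes of simple $A$ with commutative endomorphism algebra and $\lambda(A)\geqslant2g$.
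\item There is an absolute constant $C$ such that, for $x$ large, the interval $[x,Cx]$ contains an integer $g$ for which the varieties of Theorem~\ref{thm_intro} can be taken simple.
\end{enumerate}
\end{theorem}

New examples are needed even for the inequality $\lambda(A)>g$. The exotic classes used for \cite[Theorem 1.1]{Ag24} are built from Weil classes of an imaginary quadratic field. By Lemma~\ref{weil_lift}, these become Hodge classes on a lifting of an isogenous variety, necessarily without complex multiplication. So, if liftings are taken up to isogeny, the reduction to the CM case suggested at the end of \cite[\S3]{Ag24} is not available.

Theorem~\ref{thm_intro} rests on three ingredients.
\begin{itemize}
\item A theorem of Kisin, Madapusi Pera and Shin \cite{KMS}. We use it to show that a relation between slopes which comes from $B$ can be rounded to a relation between CM-types of degree at most $2\dim B$.
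\item A parity obstruction on expander graphs. It is modelled on Tseitin's formulas in proof complexity, as used by Urquhart \cite{Urq}, and it is turned into an abelian variety by Honda--Tate theory.
\item A bound for the composition length of primitive groups \cite{GPRV}. It implies that a CM-type of small degree depends on few edges of the graph.
\end{itemize}
We do not determine the best base of the exponential. Also, $\lambda$ is defined with pull-backs and products; we claim no lower bound when push-forwards are allowed as well, as they are in the Tannakian arguments of \cite{Mil99,Mil02}.

\subsection{Organization of the paper}
Section~\ref{prelim} restates Honda--Tate theory in terms of functions on a Galois group. Section~\ref{main} states the existence results and derives Theorems~\ref{thm_intro} and~\ref{thm_simple}. The obstruction to lifting is established in Section~\ref{rounding}. It is applied to expanders in Section~\ref{main_proof}, and to composite dimensions and dimension five in Section~\ref{more}. Theorem~\ref{thm_upper} is proved in Section~\ref{upper}.

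\subsection{Conventions}
\begin{enumerate}
\item We fix primes $\ell\ne p$, embeddings $\Qbar\subset\Qbar_p$ and $\Qbar\subset\Qbar_\ell$, and an isomorphism $\Qbar_p\cong\bC$. The valuation of $\Qbar_p$ is written $\ord$.
\item $H^*(A)$ is \'etale cohomology with coefficients in $\Qbar_\ell$, and Tate twists are trivialized. For $A/\Fpbar$, the algebra $\cT(A)\subset H^*(A)$ is spanned by the classes that are Tate over some finite field.
\item By \cite{Del}, Hodge classes on an abelian variety over $\Qbar_p$ do not depend on the isomorphism with $\bC$, and they specialize to Tate classes. Hence $\cH_N(A)\subset\cT(A)$. Both algebras are defined over $\bQ_\ell$, so the extension of coefficients does not affect $\lambda(A)$.
\item We write $[b]=\{1,\dots,b\}$ and $\sgn(0)=0$.
\end{enumerate}

\section{Preliminaries}\label{prelim}

Let $\bQ^{\rm cm}\subset\Qbar$ be the compositum of all CM-fields. It contains all totally real fields and all Weil numbers. Put $\Gamma=\Gal(\bQ^{\rm cm}/\bQ)$. Let $\iota\in\Gamma$ be complex conjugation, which is central, and let $D\subset\Gamma$ be the decomposition group of $\ord$. The group $\Gamma$ acts on functions on $\Gamma$ by $(yt)(x)=t(xy)$. The \emph{degree} of a locally constant function is the size of its orbit. A function on a $\Gamma$-set is \emph{odd} if $\iota$ changes its sign.

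\begin{definition}
A \emph{slope function} is a locally constant odd function $t:\Gamma\to\bQ\cap[-1,1]$ such that $t(yx)=t(x)$ for all $y\in D$. A \emph{CM-type} is a locally constant odd function $\varphi:\Gamma\to\{\pm1\}$. We say that $\varphi$ \emph{rounds} $t$ if $\varphi(x)=t(x)$ whenever $t(x)=\pm1$.
\end{definition}

A Weil $q$-number $\pi$ has the slope function
\[t_\pi(x)=2\,\frac{\ord(x\pi)}{\ord(q)}-1 .\]
It is unchanged when $(\pi,q)$ is replaced by $(\pi^k,q^k)$, and $t_{y\pi}=yt_\pi$. For given $q$ it determines $\pi$ up to a root of unity, by Kronecker's theorem. Grouping the Frobenius eigenspaces of an abelian variety $A/\Fpbar$ therefore gives a decomposition $H^1(A)=\bigoplus_tH^1(A)_t$. Put $m_A(t)=\dim H^1(A)_t$. The Newton slopes of $A$ are the numbers $(1+t(1))/2$ with $m_A(t)>0$.

\begin{theorem}[Honda, Tate \cite{Tat66,Tat71}]\label{HT}\leavevmode
\begin{enumerate}
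\item The map $A\mapsto O=\{t\mid m_A(t)>0\}$ is a bijection from isogeny classes of simple abelian varieties over $\Fpbar$ to $\Gamma$-orbits of slope functions. On $O$, the multiplicity $m_A$ is the least common denominator of the numbers
\[|Dt|\cdot\frac{1+t(1)}2,\qquad t\in O .\]
If it is $1$, then $\End^0(A)$ is isomorphic to the fixed field of the stabilizer of any $t\in O$.
\item For all $A$ and $A'$, pull-back identifies $\Hom(A,A')\otimes\Qbar_\ell$ with the space of linear maps $H^1(A')\to H^1(A)$ that respect the decompositions.
\end{enumerate}
\end{theorem}

The numbers in (1) are the usual local invariants of $\End^0(A)$: the $D$-orbits in $O$ are the $p$-adic places of its centre, and their sizes are the local degrees.

For a finite multiset $I=\{t_1,\dots,t_k\}$ of slope functions, let $H^*(A)_I$ be the product of the spaces $H^1(A)_{t_i}$ in $H^k(A)$. These subspaces form a grading of the algebra $H^*(A)$ which is respected by pull-backs.

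\begin{definition}
A \emph{relation} on $A$ is a multiset $I$ of even size and with sum zero, in which each $t$ occurs at most $m_A(t)$ times. It is \emph{reduced} if it contains no pair $\{t,-t\}$.
\end{definition}

The algebra $\cT(A)$ is the direct sum of the nonzero spaces $H^*(A)_I$, where $I$ runs through the relations on $A$. By \cite{Tat66}, the relations of size two give the span of the divisor classes.

\begin{notation}\label{CMalg}
There is a product of CM-fields $L\subset\End^0(A)$ of degree $2\dim A$ \cite{Tat71}. Put $\Sigma=\Hom(L,\Qbar)$. Then $H^1(A)$ has a basis of $L$-eigenvectors $e_\sigma$, $\sigma\in\Sigma$. Their slope functions satisfy $t_{y\sigma}=yt_\sigma$, and in particular $t_{\iota\sigma}=-t_\sigma$. We call $I\subset\Sigma$ a (reduced) relation if the multiset $\{t_\sigma\}_{\sigma\in I}$ is one, and we put $e_I=\bigwedge_{\sigma\in I}e_\sigma$. The algebra $\cT(A)$ is generated by divisor classes and by the $e_I$ with $I$ a reduced relation. Such an $I$ is disjoint from $\iota I$.
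\end{notation}

The algebras $\cH_N$ are stable under pull-back. So $\lambda$ is an isogeny invariant, and restriction to $A\times\{0\}$ shows that
\begin{equation}\label{product}
\lambda(A\times A')\geqslant\lambda(A).
\end{equation}

\section{Main result and consequences}\label{main}

We state the two existence results of the paper and deduce Theorems~\ref{thm_intro} and~\ref{thm_simple}.

\begin{theorem}\label{main_result}
There are absolute constants $c_0>1$, $C_0$ and $n_0$ with the following property. For every prime $p$ and every power $n\geqslant n_0$ of $3^8$, there are infinitely many isogeny classes of simple abelian varieties $A/\Fpbar$ with Newton slopes in $\{0,\frac12,1\}$ such that
\[n\leqslant\dim A\leqslant C_0n\qquad\text{and}\qquad\lambda(A)>c_0^{\,n}.\]
\end{theorem}

\begin{proposition}\label{small}
Let $p$ be a prime.
\begin{enumerate}
\item For every composite $g\geqslant6$, there are infinitely many isogeny classes of simple $A/\Fpbar$ of dimension $g$ with $\End^0(A)$ commutative and $\lambda(A)\geqslant2g$.
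\item There are infinitely many isogeny classes of $A/\Fpbar$ of dimension $5$ with $\lambda(A)>5$.
\end{enumerate}
\end{proposition}

They are proved in Sections~\ref{main_proof} and~\ref{more} respectively.

\begin{proof}[Proof of Theorem~\ref{thm_intro}]
Put $C=3^8C_0$ and $c_1=c_0^{1/C}$, and fix an elliptic curve $E$. For large $g$, let $n$ be the largest power of $3^8$ with $C_0n\leqslant g$, so that $n>g/C$. Infinitely many of the isogeny classes of Theorem~\ref{main_result} have the same dimension $g'\leqslant g$. The products $A\times E^{g-g'}$ are pairwise non-isogenous, and their lifting dimension exceeds $c_1^g$ by \eqref{product}. This argument applies, and $c_1^g>g$, as soon as $g$ exceeds an absolute constant $g_0$.

Choose $c\in(1,c_1]$ with $c^{g_0}\leqslant5$. For $5\leqslant g\leqslant g_0$ we then only need $\lambda>g$. Proposition~\ref{small} gives this if $g=5$ or $g$ is even. If $g\geqslant7$ is odd, take $A\times E$ with $\dim A=g-1$ and $\lambda(A)\geqslant2g-2$.
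\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_simple}]
For (2), apply Theorem~\ref{main_result} to the smallest power $n\geqslant x$ of $3^8$. For (1), in view of Proposition~\ref{small} and Theorem~\ref{thm_upper}(2), it remains to see that $\lambda(A)=0$ when $A$ is simple of odd prime dimension $g$. This is due to Tankeev \cite{Tan}; we include an argument.

The orbit $O$ of $A$ has even size dividing $2g$. If $|O|=2$, every relation is a union of pairs. If $|O|=2g$, then $m_A=1$ on $O$, and some $y\in\Gamma$ acts on $O$ with order $g$. Let $t$ lie in a $g$-cycle of $y$. As $g$ is odd, $-t$ is not in this cycle, so $O=\{\pm y^it\}$. A nonempty reduced relation gives a nonzero $f\in\bQ[X]/(X^g-1)$ with $f(y)t=0$ and with an even number of nonzero coefficients. Then $f$ is not a multiple of $1+X+\dots+X^{g-1}$, so the ideal it generates contains $X-1$. Hence $yt=t$, a contradiction.
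\end{proof}

\section{A rounding result about Hodge classes}\label{rounding}

Let $B$ be an abelian variety over $\Qbar_p$ with good reduction $B_0$, Mumford--Tate group $G$ and Hodge cocharacter $\mu$. The Hodge tensors of $B$ specialize to the prime-to-$p$ \'etale cohomology and to the crystalline cohomology of $B_0$. In each realization, over an algebraically closed field of coefficients, their stabilizer is identified with $G$ acting on $H^1(B)$. Let $\mathcal I$ be the algebraic $\bQ$-group of self-quasi-isogenies of $B_0$ that fix all these tensors. We use two facts about the reduction of the Shimura variety of Hodge type defined by $B$.

\begin{theorem}[{\cite[\S1.3, \S2.1 and Theorem 6.4.1]{KMS}}]\label{KMS}\leavevmode
\begin{enumerate}
\item The groups $\mathcal I$ and $G$ have the same absolute rank.
\item The slope cocharacter $\nu$ of $H^1_{\rm cris}(B_0)$ takes values in $G$ and satisfies Mazur's inequality $\nu\leqslant\bar\mu$. In particular, in a maximal torus containing its image, $\nu$ is a convex combination of cocharacters that are conjugate to Galois conjugates of $\mu$.
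\end{enumerate}
\end{theorem}

We do not use the existence of CM-liftings with the same tensors, which \cite{KMS} considers for groups that are quasi-split at $p$.

\begin{proposition}\label{round}
There are a finite $\Gamma$-set $X$ and equivariant maps $\chi\mapsto t_\chi$ and $\chi\mapsto\varphi_\chi$, from $X$ to slope functions and to CM-types, with the following properties.
\begin{enumerate}
\item Each slope function $t$ equals $t_\chi$ for at most $m_{B_0}(t)$ elements $\chi$. In particular $|X|\leqslant2\dim B$.
\item For each $\chi$, the CM-type $\varphi_\chi$ rounds $t_\chi$.
\item If the specialization of a Hodge class of $B$ has a nonzero component in $H^*(B_0)_J$, then $J=\{t_{\chi_1},\dots,t_{\chi_{2r}}\}$ for some $\chi_i\in X$ with $\sum_i\varphi_{\chi_i}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a maximal torus of $\mathcal I$ defined over $\bQ$. By Theorem~\ref{KMS}(1), it is a maximal torus of $G$ in every realization. For $q$ sufficiently divisible, the $q$-Frobenius $\pi$ of $B_0$ generates a central torus of $\mathcal I$, so $\pi\in T(\bQ)$. Let $X$ be the set of weights of $T$ on $H^1(B_0)$. Characteristic polynomials of endomorphisms are rational and independent of the realization. So $X$ is Galois stable and is also the set of weights in crystalline cohomology.

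Fix a polarization of $B$. The torus $T$ acts on its class through a character $\kappa$ defined over $\bQ$, and $uu^\dagger=\kappa(u)$ for $u\in T(\bQ)$, where $\dagger$ is the Rosati involution. The commutative algebra generated by $T(\bQ)$ is thus stable under $\dagger$. By positivity, it is a product of CM-fields and totally real fields, on which $\dagger$ is complex conjugation. Hence Galois acts on $X$ through $\Gamma$, and $\chi+\iota\chi=\kappa$ for $\chi\in X$.

Let $t_\chi$ be the slope function of $\chi(\pi)$; then (1) is clear. The slopes of an isocrystal over $\bF_q$ are the normalized valuations of the eigenvalues of the $q$-Frobenius. Therefore $\nu$ is the rational cocharacter of $T$ given by $\langle\nu,\chi\rangle=\ord(\chi(\pi))/\ord(q)$, and
\[t_\chi(x)=2\langle\nu,x\chi\rangle-1 .\]
By Theorem~\ref{KMS}(2), $\nu$ is a convex combination, with positive coefficients, of cocharacters $\mu'$ of $T$ such that $\langle\mu',\kappa\rangle=1$ and $\langle\mu',\chi\rangle\in\{0,1\}$ for all $\chi\in X$. Choose one of them and put
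\[\varphi_\chi(x)=2\langle\mu',x\chi\rangle-1 .\]
This is a CM-type, and it depends equivariantly on $\chi$. If a convex combination of $0$'s and $1$'s with positive coefficients is $0$ or $1$, all its terms have that value. This proves (2).

Finally, $T$ acts on the specialization of a Hodge class of degree $2r$ with weight $r\kappa$. Expand this class in products of $T$-eigenvectors of $H^1(B_0)$. The weights in each product that occurs satisfy $\sum_i\chi_i=r\kappa$. Since $\kappa$ is fixed by $\Gamma$, we get $\sum_i\varphi_{\chi_i}=0$.
\end{proof}

\begin{corollary}\label{criterion}
Let $I$ be a relation on $A$, and suppose $\lambda(A)\leqslant N$.
\begin{enumerate}
\item $I$ is a disjoint union of pairs $\{t,-t\}$ and of relations $J$ as in Proposition~\ref{round}(3), each for some $B$ of dimension at most $N$.
\item If $N\geqslant\dim A$, the members of $I$ can be rounded to CM-types of degree at most $2N$ whose sum is zero.
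\end{enumerate}
\end{corollary}

\begin{proof}
Some product of generators of $\cH_N(A)$ has a nonzero component in $H^*(A)_I$. The grading is compatible with products and pull-backs, which gives (1). For (2), use the $\varphi_{\chi_i}$ on each $J$. On a pair $\{t,-t\}$ use $\{\varphi,-\varphi\}$, with $\varphi$ chosen as follows. If $t=0$, it is the character of an imaginary quadratic field. If $t\ne0$, then $\iota$ acts freely on $\Gamma/\mathrm{Stab}(t)$, so $t$ can be rounded to an odd function on this set, which has at most $2\dim A$ elements.
\end{proof}

\section{Proof of the main theorem}\label{main_proof}

We now prove Theorem~\ref{main_result}. We attach number fields to an expander graph in Lemma~\ref{fields}, and a simple abelian variety with a relation to these fields in Lemma~\ref{variety}. Lemmas~\ref{parity} and~\ref{groups} then show that this relation has no rounding of small degree.

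The principal congruence subgroup of level $3$ in $\mathrm{SL}_3(\bZ)$ has Kazhdan's property (T). Fix nontrivial generators $a_1,\dots,a_d$ of it, with repetitions if necessary, so that $d\geqslant2$ is a power of $2$. Its image $\Delta$ in $\mathrm{SL}_3(\bZ/3^{i+1})$ has order $n=3^{8i}$. Consider the graph with vertex set $\Delta$ and edge set $\cE=\Delta\times[d]$, where the edge $(v,j)$ goes from $v$ to $va_j$. We take $n$ large, so that there are no loops. By Margulis's theorem \cite[\S3.3]{Lub}, there is $h>0$ independent of $n$ such that, for every $S\subset\Delta$,
\begin{equation}\label{expansion}
\#\{\text{edges with exactly one end in }S\}\geqslant h\min(|S|,n-|S|).
\end{equation}
The constants $d$ and $h$ are absolute.

Every group of odd order is the Galois group of an extension of $\bQ$ in which a given prime splits completely \cite{Neu}. Let $F$ be such an extension for $\Delta$ and $p$; it is totally real. Let $F'$ be a totally real field of degree $d$ in which $p$ splits completely, and identify $\Hom(F',\Qbar)$ with $[d]$. This gives an action $k\mapsto x(k)$ of $\Gamma$ on $[d]$. The group $\Gamma$ also acts on the graph, by left multiplication on $\Delta=\Hom(F,\Qbar)$ and by $x(v,j)=(xv,j)$ on edges.

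Given quintic extensions $R_1,\dots,R_d$ of $F$, put $\Omega=\bigsqcup_j\Hom(R_j,\Qbar)$. Restriction to $F$, together with the index $j$, is an equivariant map $\Omega\to\cE$. Its fibres $\Omega_e$ have five elements.

\begin{lemma}\label{fields}
One can choose the $R_j$ totally real and completely split at $p$, so that every element of $\prod_{e\in\cE}\Alt(\Omega_e)$ is induced by an element of $\Gamma$ acting trivially on $\Delta$ and on $\Hom(F',\Qbar)$.
\end{lemma}

\begin{proof}
Choose $2d$ distinct primes $r_j,r_j'$, different from $p$ and completely split in $FF'$. By weak approximation and Krasner's lemma, we may prescribe finitely many completions of each $R_j$. Require $R_j/F$ to be unramified with residue degrees $(3,1,1)$ at one place above $r_j$, and inert at one place above $r_j'$. Require it to split completely at all other places above $\infty$, $p$ and the $2d$ chosen primes.

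Frobenius elements at $r_j$ and $r_j'$ act trivially on $\Delta$ and $\Hom(F',\Qbar)$. On $\Omega$ they are a $3$-cycle and a $5$-cycle, each supported in a single fibre $\Omega_{(v,j)}$. After conjugation, $v$ is any given vertex. A $3$-cycle and a $5$-cycle generate $A_5$.
\end{proof}

Let $\varepsilon:\Gamma\to\{\pm1\}$ be the character of an imaginary quadratic field in which $p$ splits. Let $\Gamma_0\subset\ker\varepsilon$ consist of the elements that act trivially on $\Delta$ and $\Hom(F',\Qbar)$, and evenly on each $\Omega_e$. As $\iota$ acts trivially on totally real fields, Lemma~\ref{fields} shows that $\Gamma_0\to\prod_e\Alt(\Omega_e)$ is surjective.

Mark one point $\omega_e$ in each $\Omega_e$. For $x\in\Gamma$, put $b_e(x)=0$ if $x\omega_e$ is marked and $b_e(x)=1$ otherwise. For $v\in\Delta$ and $k\in[d]$, define
\begin{align*}
\delta_v(x)&=\sum_{e\text{ leaving }v}b_e(x)-\sum_{e\text{ entering }v}b_e(x),\\
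t_{v,k}(x)&=\varepsilon(x)\,\sgn\bigl(\delta_v(x)+d+1-2x(k)\bigr).
\end{align*}
The $t_{v,k}$ are odd. They are slope functions because $p$ splits completely in all the fields involved. Since $d$ is even and $|\delta_v|\leqslant d$, we have
\begin{equation}\label{local}
\sum_kt_{v,k}=\varepsilon\delta_v,\qquad
\#\{k\mid t_{v,k}(x)=0\}=\begin{cases}1&\text{if }\delta_v(x)\text{ is odd,}\\0&\text{if }\delta_v(x)\text{ is even.}\end{cases}
\end{equation}

\begin{lemma}\label{variety}
The functions $t_{v,k}$ are distinct and lie in one $\Gamma$-orbit. They form a relation on the corresponding simple abelian variety $A$, and $n\leqslant\dim A\leqslant2d\,5^{2d}n$. As $\varepsilon$ varies, $A$ runs through infinitely many isogeny classes.
\end{lemma}

\begin{proof}
On $\Gamma_0$, the vector $(b_e)_e$ takes every value in $\{0,1\}^{\cE}$, and $t_{v,k}$ is a function of the $b_e$ with $e$ incident to $v$. It vanishes exactly when $\delta_v=2k-d-1$. This value is attained, and changing any one of these $b_e$ then makes $t_{v,k}$ nonzero. So $t_{v,k}$ determines the set of edges incident to $v$. It therefore determines $v$, the graph being connected with more than two vertices, and then $k$.

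The degrees of $F$ and $F'$ are coprime, so some $y\in\ker\varepsilon$ sends $v$ to any given $v'$ and $k$ to any given $k'$. Multiplying $y$ by an element of $\Gamma_0$, we may assume $y\omega_e=\omega_{ye}$ for all $e$. Then $b_e(xy)=b_{ye}(x)$, whence $yt_{v,k}=t_{v',k'}$.

The $dn$ functions have sum $\varepsilon\sum_v\delta_v=0$, so they form a relation, and $2\dim A\geqslant dn$. The function $t_{v,k}$ is fixed by the elements of $\ker\varepsilon$ that fix $v$, $k$ and the $2d$ points $\omega_e$ with $e$ incident to $v$. Its degree is therefore at most $2dn\,5^{2d}$. Its values lie in $\{0,\pm1\}$, so $m_A\leqslant2$ by Theorem~\ref{HT}. This bounds $\dim A$.

Finally, $\varepsilon t_{v,k}$ is nonzero and independent of $\varepsilon$. So $t_{v,k}$ determines $\varepsilon$ on a fixed nonempty open set, and hence up to finitely many choices. An isogeny class has only finitely many slope functions, and the last assertion follows.
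\end{proof}

In the next lemma we view $b\in\bF_2^{\cE}$ as a set of edges, and we ignore orientations.

\begin{lemma}\label{parity}
Let $z_v:\bF_2^{\cE}\to\bZ$, $v\in\Delta$, be functions with sum zero, such that $z_v(b)\neq0$ if and only if an odd number of edges of $b$ are incident to $v$. Suppose that each $z_v$ depends only on the coordinates in a set $T_v$ of at most $\tau$ edges. Then $12\tau\geqslant h(n-3)$.
\end{lemma}

\begin{proof}
Remove a set $T$ of edges, and let $S$ run through the connected components of what remains. By \eqref{expansion}, two independent uniform vertices lie in different components with probability
\[\sum_S\frac{|S|(n-|S|)}{n^2}\leqslant\sum_S\frac{\min(|S|,n-|S|)}n\leqslant\frac{2|T|}{hn}.\]
Choose vertices $o,v_1,v_2,v_3$ independently and uniformly. For $\{i,j,k\}=\{1,2,3\}$, the set $T_{v_j}\cup T_{v_k}$ is independent of $(o,v_i)$. It thus separates $v_i$ from $o$ with probability at most $4\tau/(hn)$. Two of the $v_i$ coincide with probability at most $3/n$.

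Suppose $12\tau<h(n-3)$. Then there are a vertex $o$, distinct vertices $v_1,v_2,v_3$, and paths $\beta_i\in\bF_2^{\cE}$ from $v_i$ to $o$ such that $\beta_i$ avoids $T_{v_j}$ for $j\ne i$. For $i\neq j$, the vertices of odd degree in $\beta_i+\beta_j$ are exactly $v_i$ and $v_j$. Moreover $z_{v_i}(\beta_i+\beta_j)=z_{v_i}(\beta_i)$. So the three integers $z_{v_i}(\beta_i)$ are nonzero, and any two of them have sum zero. This is impossible.
\end{proof}

A rounding of $t_{v,k}$ may involve number fields unrelated to the $R_j$. The next lemma deals with this. It uses the fact that a primitive permutation group of degree $m$ has composition length at most $\frac83\log_2m$ \cite[Theorem 1.3]{GPRV}.

\begin{lemma}\label{groups}
Let $G$ be a finite group with a surjection $(\rho_e)_e:G\to\prod_{e\in\cE}A_5$. There are normal subgroups $P_e$ of $G$ such that:
\begin{enumerate}
\item $\rho_e(P_e)=A_5$, and $\rho_{e'}(P_e)=1$ for $e'\ne e$;
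\item every subgroup $H$ of index $M$ contains all but at most $3\log_2M$ of the $P_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subgroup \emph{$e$-full} if $\rho_e$ maps it onto $A_5$. If two normal subgroups of $Y\subset G$ are $e$-full, so is their commutator, and hence their intersection. An $e$-full $Y$ thus has a smallest $e$-full normal subgroup $P_e(Y)$. If $Z$ is an $e$-full normal subgroup of $Y$, then $P_e(Z)$ is normal in $Y$ by uniqueness, so $P_e(Z)=P_e(Y)$. Put $P_e=P_e(G)$. Then (1) holds because $\ker\rho_{e'}$ is $e$-full.

Choose a maximal chain $H=H_0<H_1<\dots<H_s=G$. Let $Z_i$ be the kernel of the primitive action of $H_i$ on $H_i/H_{i-1}$. If $Z_i$ is $e$-full, then $P_e(H_{i-1})=P_e(Z_i)=P_e(H_i)$. Suppose $P_e\not\subset H$. Descending the chain, we find $i$ such that $H_i$ is $e$-full and $Z_i$ is not, which forces $\rho_e(Z_i)=1$. This partitions $T=\{e\mid P_e\not\subset H\}$ into sets $T_1,\dots,T_s$.

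The image of $H_i$ in $\prod_{e\in T_i}A_5$ surjects onto each factor, so it is isomorphic to $A_5^{k_i}$ for some $k_i$. It is a quotient of $H_i/Z_i$, so $k_i\leqslant\frac83\log_2[H_i:H_{i-1}]$. The image of $H$ in $\prod_{e\in T}A_5$ has order at most $60^{\sum k_i}$ and index at most $M$. Hence
\[|T|\leqslant\sum_ik_i+\log_{60}M\leqslant\tfrac83\log_2M+\log_{60}M\leqslant3\log_2M.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_result}]
Let $A$ be given by Lemma~\ref{variety}, and put $C_0=2d\,5^{2d}$. We may assume that $N=\max(\lambda(A),\dim A)$ is finite. By Corollary~\ref{criterion}, the $t_{v,k}$ have roundings $\varphi_{v,k}$ of degree at most $2N$ with sum zero. Put
\[z_v=\sum_{k\in[d]}(\varphi_{v,k}-t_{v,k}).\]
Then $\sum_vz_v=0$. By \eqref{local}, $z_v(x)=\pm1$ if $\delta_v(x)$ is odd, and $z_v(x)=0$ otherwise.

Let $G$ be a finite quotient of $\Gamma_0$ through which the action on $\Omega$ and the restrictions of all the $z_v$ factor. Each $z_v$ is a sum of $2d$ functions of degree at most $2N$. It is therefore right invariant under a subgroup of $G$ of index at most $(2N)^{2d}$. By Lemma~\ref{groups}, there is a set $T_v$ of at most $6d\log_2(2N)$ edges such that $z_v$ factors through the quotient of $G$ by $\prod_{e\notin T_v}P_e$.

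Choose $y_e\in P_e$ moving $\omega_e$, and fix an order on $\cE$. For $b\in\bF_2^{\cE}$, let $x(b)=\prod_{e\in b}y_e\in G$. Then $b_e(x(b))=1$ exactly when $e\in b$, and $z_v(x(b))$ depends only on $b\cap T_v$. Lemma~\ref{parity} applies to the functions $b\mapsto z_v(x(b))$ and gives
\[72\,d\log_2(2N)\geqslant h(n-3).\]
Put $c_0=2^{h/(73d)}$. For $n$ larger than an absolute constant, we obtain $N>c_0^n>C_0n\geqslant\dim A$. Hence $\lambda(A)=N>c_0^n$.
\end{proof}

\section{More examples: composite dimensions and dimension five}\label{more}

In this section we prove Proposition~\ref{small}. When $g$ has an odd prime factor we combine two norm relations of odd length. Relations of odd length already appear in the work of Lenstra and Zarhin \cite{LZ}. Powers of $2$ require another construction.

\begin{lemma}\label{morefields}\leavevmode
\begin{enumerate}
\item Let $a\geqslant2$. There are infinitely many CM-fields $K_0$ of degree $2a$ with the following properties. All $p$-adic places have degree $2$, and one of them, $w$, is not fixed by $\iota$. For each $\tau\in\Sigma_0=\Hom(K_0,\Qbar)$, some element of $\Gamma$ acts on $\Sigma_0$ as the transposition $(\tau\ \iota\tau)$.
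\item There are infinitely many Galois CM-fields $K_1$ with group $G=\langle\zeta,s\mid\zeta^8=s^2=(s\zeta)^2=1\rangle$, such that $\iota$ acts as $\zeta^4$ and $D$ has image $\{1,s\}$.
\item Let $b\geqslant1$ and let $M/\bQ$ be finite Galois. There is a totally real field $R$ of degree $b$, completely split at $p$, whose Galois closure has group $S_b$ and is linearly disjoint from $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $F_0$ totally real with $F_0\otimes\bQ_p=\bQ_{p^2}\times\bQ_p^{a-2}$, and a prime $r\nmid2p$ that splits completely in $F_0$. Let $K_0=F_0(\sqrt\delta)$ with $\delta$ totally negative. We take $\delta$ to be a square at the $p$-adic place of degree $2$ and a nonsquare at the other $p$-adic places. Above $r$, we take it to be a unit which is a nonsquare at exactly one place. The Frobenius elements at $r$ give the transpositions. We may also force ramification at any further prime, so there are infinitely many choices.

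(2) Let $k$ be any of the infinitely many real quadratic fields in which $p$ is inert, and let $\mathfrak r\ne\mathfrak r'$ be conjugate primes of $k$ not dividing $2p$. By the Grunwald--Wang theorem \cite[Chapter X, Theorem 5]{AT}, there is a character $\eta:\Gal(\Qbar/k)\to\mu_8$ whose local components are trivial above $2p$ and at $\mathfrak r'$, of order $8$ at $\mathfrak r$, and nontrivial at exactly one real place. The special case of that theorem gives no obstruction, since the components above $2$ are trivial.

Let $\eta'$ be the conjugate of $\eta$ under $\Gal(k/\bQ)$, and let $K_1/k$ be cut out by $\psi=\eta/\eta'$. This character has order $8$, its conjugate is $\psi^{-1}$, and $\psi(x^2)=1$ for $x\notin\Gal(\Qbar/k)$. So $K_1/\bQ$ is dihedral of degree $16$. Finally, $\psi$ is nontrivial at both real places and trivial at $p$, which gives the statements on $\iota$ and $D$.

(3) By weak approximation, require splitting at $p$ and $\infty$, and realize every cycle type as a Frobenius at some prime split in $M$. A subgroup of $S_b$ that meets all conjugacy classes is $S_b$.
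\end{proof}

\begin{lemma}\label{multone}
Let $K$ be a CM-field of degree $2g$ whose $p$-adic places have degree $2$, and put $\Sigma=\Hom(K,\Qbar)$. Let $\theta:\Sigma\to\{0,\pm1\}$ be odd and $D$-invariant, and suppose that the functions $t_\sigma(x)=\theta(x\sigma)$ are distinct. They form the orbit of a simple $A$ of dimension $g$ with $\End^0(A)\cong K$.

If $\lambda(A)<2g$, every reduced relation $I\subset\Sigma$ is a disjoint union of relations $J$, each of which admits an odd function $\Phi:\Sigma\to\{\pm1\}$ with
\begin{equation}\label{Phi}
\sum_{\sigma\in J}\Phi(x\sigma)=0\qquad\text{for all }x\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Theorem~\ref{HT}, as $|Dt_\sigma|=2$. Take the decomposition of Corollary~\ref{criterion}(1), and consider a nonempty $J$ with its variety $B$. Since $\dim B<2g$, the factor $A$ occurs exactly once in $B_0$. By Proposition~\ref{round}(1) and equivariance, for each $\sigma\in\Sigma$ there is a unique $\chi(\sigma)\in X$ with $t_{\chi(\sigma)}=t_\sigma$. Put $\Phi(\sigma)=\varphi_{\chi(\sigma)}(1)$. Then $\varphi_{\chi(\sigma)}(x)=\Phi(x\sigma)$, and \eqref{Phi} follows.
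\end{proof}

A composite $g\geqslant6$ is either of the form $ab$ with $a\geqslant2$ and $b\geqslant3$ odd, or a multiple of $8$. In both cases $\End^0(A)$ will contain the field $K_0$ or $K_1$ that we start from, so we obtain infinitely many isogeny classes.

\begin{proof}[Proof of Proposition~\ref{small}(1) for $g=ab$]
Take $K_0$ and $R$ of degrees $2a$ and $b$ as in Lemma~\ref{morefields}, with linearly disjoint Galois closures. Put $K=K_0R$, so that $\Sigma=\Sigma_0\times[b]$. Let $\theta_0:\Sigma_0\to\{0,\pm1\}$ be $1$ on the $D$-orbit $w$, $-1$ on $\iota w$, and $0$ elsewhere. Let $\rho=(1,-1,0,\dots,0)$, viewed as a function on $[b]$, and put $\theta(\tau,j)=\theta_0(\tau)\rho(j)$.

The functions $x\mapsto\theta_0(x\tau)$ are nonzero, so those attached to $\tau$ and $\iota\tau$ differ. If $\tau'\ne\tau,\iota\tau$, the transposition $(\tau'\ \iota\tau')$ fixes the function attached to $\tau$ and negates the one attached to $\tau'$. So these functions are distinct. If $j\neq j'$, some $y\in S_b$ has $\rho(yj)=1$ and $\rho(yj')=0$. It follows that the $t_\sigma$ are distinct, and Lemma~\ref{multone} applies.

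Choose $\tau'\ne\tau,\iota\tau$. As $\rho$ has sum zero, $I=\{\tau,\tau'\}\times[b]$ is a reduced relation. Suppose $\lambda(A)<2g$. Since $b$ is odd, one of the sets $J$ meets $\{\tau\}\times[b]$ in a set $J'$ of odd size. Let $x$ act as $(\tau'\ \iota\tau')$ on $\Sigma_0$ and trivially on $[b]$. Adding the equations \eqref{Phi} for $1$ and for $x$ gives $\sum_{\sigma\in J'}\Phi(\sigma)=0$. But an odd number of signs cannot have sum zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}(1) for $g=8b$]
Take $K_1$ and $R$ of degrees $16$ and $b$ as in Lemma~\ref{morefields}, with linearly disjoint Galois closures. Put $K=K_1R$, so that $\Sigma=G\times[b]$. We compute in the ring
\[\bZ[G]/(1+\iota)=\bZ[\zeta]\oplus\bZ[\zeta]s,\qquad sz=\bar zs\quad(z\in\bZ[\zeta]),\]
where $\zeta$ is now a primitive eighth root of unity. We identify an odd function $f:G\to\bZ$ with $\sum_{x\in G/\langle\iota\rangle}f(x)x$. The function $x\mapsto f(x\sigma)$ is then $f\sigma^{-1}$, and $D$-invariance means $sf=f$.

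Put $\alpha=1+\zeta+\zeta^3$, so that $\bar\alpha=1-\zeta-\zeta^3$. We have $\alpha\bar\alpha=3$ and $\alpha+\bar\alpha=2$, so $\alpha$ and $\bar\alpha$ are coprime nonunits. Let
\[\theta_1=(1+s)\alpha=\alpha+\bar\alpha s .\]
This function is $D$-invariant with values in $\{0,\pm1\}$. Its stabilizer under right multiplication by $G$ is trivial: $\theta_1\zeta^i=\theta_1$ forces $\zeta^i=1$, and $\theta_1s\zeta^i=\theta_1$ would force $\bar\alpha\zeta^i=\alpha$. Put $\theta(\sigma,1)=\theta_1(\sigma)$ and $\theta(\sigma,j)=0$ for $j\neq1$. The associated slope functions are distinct, so Lemma~\ref{multone} applies.

We can write $\bar\alpha(1-s)=\sum_{\sigma\in I_1}\sigma^{-1}$, where $I_1\subset G$ has six elements, distinct modulo $\iota$. Since
\[\theta_1\bar\alpha(1-s)=3(1+s)(1-s)=0,\]
the set $I=I_1\times\{1\}$ is a reduced relation. Nonempty reduced relations have at least four elements, so $I$ is not a disjoint union of two of them.

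Suppose $\lambda(A)<2g$, so that \eqref{Phi} holds with $J=I$. Write the restriction of $\Phi$ to $G\times\{1\}$ as $u+u's$, where $u=\pm1\pm\zeta\pm\zeta^2\pm\zeta^3$. Using the $x$ that act trivially on $[b]$, we get
\[0=(u+u's)\bar\alpha(1-s)=(u\bar\alpha-u'\alpha)(1-s).\]
Hence $\alpha$ divides $u$. So does $1-\zeta$, because the coefficients of $u$ have even sum. These two elements have norms $9$ and $2$ over $\bQ$, so $u$ has norm at least $18$. On the other hand, the squared absolute values of the four conjugates of $u$ have sum $\mathrm{Tr}(u\bar u)=16$. By the inequality of arithmetic and geometric means, $u$ has norm at most $16$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}(2)]
Take $K_0$ and $\theta_0$ as above with $a=2$. Write $w=\{\tau_1,\tau_2\}$ and $t_i(x)=\theta_0(x\tau_i)$. The functions $\pm t_1,\pm t_2$ are distinct, take values $\pm1$, and form the orbit of an ordinary surface $A_1$ with $\End^0(A_1)\cong K_0$. The group $\Gamma$ acts on them through the group $W$ of all eight signed permutations, and $D$ acts by exchanging $t_1$ and $t_2$.

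Put $u_\pm=(t_1\pm t_2)/2$. The four slope functions $\pm u_\pm$ form one orbit. We have $u_+(1)=1$, $u_-(1)=0$ and $|Du_-|=2$, so this orbit belongs to a surface $A_2$ by Theorem~\ref{HT}. Let $E$ be a supersingular elliptic curve and $A=A_1\times A_2\times E$. Then $I=\{u_+,u_-,-t_1,0\}$ is a reduced relation on $A$.

Suppose $\lambda(A)\leqslant5$. By Corollary~\ref{criterion}, $I$ comes from a single $B$ of dimension at most $5$, and $B_0$ must be isogenous to $A$. Proposition~\ref{round} gives four CM-types with sum zero. The first three factor through $W$, because their slope functions have multiplicity one in $B_0$. Hence so does the fourth. It has degree at most $m_{B_0}(0)=2$, so up to sign it is a quadratic character taking the value $-1$ at $\iota$. This is impossible, since $\iota$ is a commutator in $W$. Varying $K_0$ gives infinitely many isogeny classes.
\end{proof}

\section{Upper bounds for the lifting dimension}\label{upper}

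We now prove Theorem~\ref{thm_upper}, using Notation~\ref{CMalg}. The use of pull-backs in part (1) follows Andr\'e's treatment of Hodge classes on CM abelian varieties \cite{And}. The CM-types are obtained by the classical device of rounding partial sums with a uniform shift.

\begin{proof}[Proof of Theorem~\ref{thm_upper}(1)]
Let $m$ be the least common denominator of the Newton slopes of $A$. The multiplicity of a slope is divisible by its denominator, so the distinct denominators have sum at most $2g$. There are thus at most $2\sqrt g$ of them, and $m\leqslant(2g)^{2\sqrt g}$.

Choose a totally real field $R\subset\Qbar$ of degree $m$ in which $p$ is inert. Label its embeddings by $0,\frac1m,\dots,\frac{m-1}m$, and let $\xi(x)$ be the label of $x|_R$. Let $\varepsilon$ be the character of an imaginary quadratic field in which $p$ splits.

Let $I=\{\sigma_1,\dots,\sigma_{2r}\}\subset\Sigma$ be a reduced relation, so that $2r\leqslant g$. Put $S_i=\sum_{j\leqslant i}(1+t_{\sigma_j})/2$. Define CM-types $\varphi_i$ by
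\[\varphi_i(x)=2\bigl(\lfloor\xi(x)+S_i(x)\rfloor-\lfloor\xi(x)+S_{i-1}(x)\rfloor\bigr)-1\qquad\text{if }\varepsilon(x)=1,\]
and by oddness otherwise. Since $S_0=0$ and $S_{2r}=r$, we have $\sum_i\varphi_i=0$. As $y$ runs through $D$ with its Haar probability measure, $\xi(yx)$ is uniformly distributed, while $\varepsilon(yx)$ and $S_i(yx)\in\frac1m\bZ$ are constant. The mean of $\lfloor\xi+S_i\rfloor$ is then $S_i$, so
\begin{equation}\label{average}
\int_D\varphi_i(yx)\,dy=t_{\sigma_i}(x).
\end{equation}

Let $E_i\subset\Qbar$ be the CM-field fixed by the stabilizer of $\varphi_i$. Let $B_i/\Qbar_p$ have complex multiplication by $E_i$, of type $\{x|_{E_i}\mid\varphi_i(x)=1\}$; it has good reduction. The pair $(\{\sigma_1,\dots,\sigma_i\},\sigma_i)$ has at most $i2^i\binom gi$ conjugates, so $[E_i:\bQ]\leqslant2m\,i2^i\binom gi$. Therefore $B=\prod_iB_i$ satisfies
\[\dim B\leqslant m\sum_{i=1}^gi2^i\binom gi=2mg\,3^{g-1}.\]

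Let $\beta_i$ be a nonzero vector of the Betti cohomology $H^1(B_i,\Qbar)$ on which $E_i$ acts by its inclusion in $\Qbar$. Its conjugate by $x$ has type $(1,0)$ exactly when $\varphi_i(x)=1$. All Galois conjugates of $\beta=\beta_1\otimes\dots\otimes\beta_{2r}$ thus have type $(r,r)$, so $\beta$ is a $\Qbar$-linear combination of Hodge classes of $B$.

By \eqref{average} and the Shimura--Taniyama formula \cite[Lemme 5]{Tat71}, $\beta_i$ specializes to a vector with slope function $t_{\sigma_i}$. By Theorem~\ref{HT}(2), $e_{\sigma_i}$ is a linear combination of pull-backs of this vector under homomorphisms $A\to B_{i,0}$. Expanding the product of these combinations expresses $e_I$ as a linear combination of pull-backs of the specialization of $\beta$ under homomorphisms $A\to B_0$.
\end{proof}

For part (2) we need liftings without complex multiplication. The filtration in the next lemma is an instance of the generic admissible filtrations of Fontaine and Rapoport \cite{FR}; we give the argument in the case needed.

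\begin{lemma}\label{weil_lift}
Let $A/\Fpbar$ have dimension $2n$, and let $Q\subset\End^0(A)$ be an imaginary quadratic field, with eigenspaces $V_\pm\subset H^1(A)$. If the lines $\bigwedge^{2n}V_\pm$ consist of Tate classes, then their sum is spanned by specializations of Hodge classes on a lifting of a variety isogenous to $A$. In particular it lies in $\cH_{2n}(A)$.
\end{lemma}

\begin{proof}
Choose a polarization whose Rosati involution induces complex conjugation on $Q$. Descend all the data to $\bF_q$, with $q$ an even power of $p$. Let $M$ be the isocrystal $H^1_{\rm cris}(A)$ over $k_0=W(\bF_q)[1/p]$. The extension $k_1=k_0Q$ of $k_0$ is totally ramified, possibly trivial. The action of $Q$ gives a decomposition $M\otimes k_1=M_+\oplus M_-$ into Lagrangian subspaces of dimension $2n$. The normalized valuations of the Frobenius eigenvalues on $M_\pm$ lie in $[0,1]$. They have sum $n$, because the determinant of Frobenius over $Q$ is $q^n$ times a root of unity.

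Over a totally ramified extension $k=k_1(\varpi)$ of large degree, choose an $n$-dimensional subspace $F_+\subset M_+\otimes k$ whose Pl\"ucker coordinates are linearly independent over $k_1$. For instance, take the row space of a matrix whose entries are the $\varpi^{2^i}$ with distinct $i$; its maximal minors involve disjoint sets of powers of $\varpi$. Then $F_+$ is complementary to every $n$-dimensional subspace defined over $k_1$. So it meets every $j$-dimensional subspace defined over $k_1$ in dimension $\max(0,j-n)$. The same holds for its annihilator $F_-\subset M_-\otimes k$. Filter $M\otimes k$ by $\mathrm{Fil}^0=M\otimes k$, $\mathrm{Fil}^1=F_+\oplus F_-$ and $\mathrm{Fil}^2=0$. The subspace $\mathrm{Fil}^1$ is Lagrangian and $Q$-stable.

We check weak admissibility. The Hodge and Newton numbers satisfy $t_H(M)=t_N(M)=2n$. The Harder--Narasimhan filtration is stable under automorphisms, so it suffices to test $Q$-stable subisocrystals $M'$. Put $j_\pm=\dim M'_\pm$. The valuations on $M'_\pm$ are nonnegative and have sum at least $n-(2n-j_\pm)$. Hence
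\[t_N(M')\geqslant\max(0,j_+-n)+\max(0,j_--n)=t_H(M').\]

Weakly admissible filtered isocrystals with jumps in $\{0,1\}$ are anti-equivalent to $p$-divisible groups over $\mathcal O_k$ up to isogeny \cite{CF}, \cite[\S2.2]{Kis}. We thus obtain a lifting of $A'[p^\infty]$ for some $A'$ isogenous to $A$, together with the action of an order of $Q$ and a multiple of the polarization. By the Serre--Tate theorem and Grothendieck's existence theorem, it comes from a polarized abelian scheme lifting $A'$. On the invariant differentials of its generic fibre $B$, the field $Q$ acts with multiplicities $(n,n)$. So $\bigwedge^{2n}_QH^1(B,\bQ)$ consists of Hodge classes \cite[Proposition 4.4]{Del}, and their specializations span $\bigwedge^{2n}V_+\oplus\bigwedge^{2n}V_-$.
\end{proof}

The reduction to Weil classes in dimension four is due to Ancona \cite[\S7]{Anc} and Broe \cite{Bro}. It is short in the present language.

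\begin{proof}[Proof of Theorem~\ref{thm_upper}(2)]
Let $I\subset\Sigma$ be a nonempty reduced relation. Then $4\leqslant|I|\leqslant g$, so $g=4$ and $\Sigma=I\sqcup\iota I$. The set $I'=\{\sigma\in I\mid t_\sigma\neq0\}$ has three or four elements. The $t_\sigma$ have sum zero over $I'$, but over no nonempty proper subset of it. For $x\in\Gamma$, we have $xI'\sqcup\iota xI'=I'\sqcup\iota I'$, and so
\[0=\sum_{\sigma\in I'}t_\sigma+\sum_{\sigma\in xI'}t_\sigma=2\sum_{\sigma\in I'\cap xI'}t_\sigma .\]
Hence $xI'$ is $I'$ or $\iota I'$. The stabilizer of $I'$ therefore defines an imaginary quadratic field $Q$. It embeds in the factor of $L$ corresponding to $I'\sqcup\iota I'$, in such a way that $I'$ is the set of extensions of the inclusion $Q\subset\Qbar$. If $I'=I$, Lemma~\ref{weil_lift} gives $e_I\in\cH_4(A)$.

Otherwise $A$ is isogenous to $A'\times E$, where $Q$ acts on the threefold $A'$ and $E$ is a supersingular elliptic curve. The prime $p$ does not split in $Q$: if it did, $A'[p^\infty]$ would have an isogeny factor of dimension $\sum_{\sigma\in I'}(1+t_\sigma(1))/2=3/2$. So $Q$ embeds in $\End^0(E)$. Let $f_\pm$ be a basis of $H^1(E)$ consisting of $Q$-eigenvectors. Applying Lemma~\ref{weil_lift} to this embedding and to its conjugate shows that both classes $e_{I'}\wedge f_\pm$ lie in $\cH_4(A)$. Their span contains $e_I$.
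\end{proof}

\end{document}
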